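\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ei}{\mathsf E_8}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pr}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}
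\title[Maximal polarization in dimensions 2 and 8]{Maximal polarization for wide Gaussians\\ in dimensions 2 and 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for all sufficiently small $\alpha>0$, the hexagonal lattice in $\R^2$ and the lattice $\Ei$ in $\R^8$ maximize
$$\inf_{x\in\R^d}\sum_{\gamma\in\Gamma}e^{-\pi\alpha|x-\gamma|^2}$$
among all configurations $\Gamma$ of density $1$, and that they are the only periodic maximizers. Equivalently, they solve the polarization problem for any fixed Gaussian at every sufficiently large density. For $\Ei$ the restriction on $\alpha$ cannot be dropped. In $\R^{24}$ the Leech lattice attains the sharp asymptotics as $\alpha\to0$.
\end{abstract}
\subjclass[2020]{52C17, 74G65, 82B21}
\keywords{polarization, Gaussian, hexagonal lattice, $\Ei$, Leech lattice}
\maketitle

\section{Introduction and main result}
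How should points of a given density be placed in $\R^d$ so that the smallest value of
$$p_\Gamma(x)=\alpha^{d/2}\sum_{\gamma\in\Gamma}e^{-\pi\alpha|x-\gamma|^2}$$
is as large as possible? A \emph{configuration} $\Gamma$ is a locally finite multiset. It has density $1$ if $\#(\Gamma\cap B(0,r))/|B(0,r)|\to1$, and its \emph{polarization} is
$$\cP_\alpha(\Gamma)=\inf_{x\in\R^d}p_\Gamma(x).$$
Faulhuber and Steinerberger \cite{FS} proved that equispaced points are optimal among $1$-periodic configurations on the line once the number of points per period is large. In that regime the Gaussian is wide compared with the spacing. We treat wide Gaussians in higher dimensions, with no restriction on the competitors.

Let $\Lambda$ be the hexagonal lattice ($d=2$), $\Ei$ ($d=8$) or the Leech lattice ($d=24$), scaled to density $1$. The problem of minimizing the \emph{maximum} of $p_\Gamma$ over periodic $\Gamma$ is solved by $\Lambda$, because the argument of \cite[\S4]{FS} reduces it to universal optimality. No such reduction is available for the minimum.

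\begin{thm}[Main Result]
Let $d\in\{2,8\}$. There is $\alpha_0>0$ such that, for $0<\alpha<\alpha_0$ and every configuration $\Gamma\subset\R^d$ of density $1$,
$$\cP_\alpha(\Gamma)\le\cP_\alpha(\Lambda)=p_\Lambda(h),$$
where $h$ is a deep hole of $\Lambda$. If $\Gamma$ is periodic, equality holds if and only if $\Gamma$ is isometric to $\Lambda$.
\end{thm}

By scaling, the theorem applies to any fixed $\alpha$ at all densities above $(\alpha/\alpha_0)^{d/2}$. The threshold does not depend on the period of $\Gamma$. Uniqueness needs periodicity, since a point can be added to $\Lambda$ without changing the density. Two further results are proved in \S\ref{sec:last}.

\begin{proposition}\label{pro:large}
For all sufficiently large $\alpha$, the lattice $\Ei$ does not maximize $\cP_\alpha$.
\end{proposition}

\begin{proposition}\label{pro:leech}
Let $d=24$, and let $-\kappa_{24}<0$ be the minimum of $\sum_G\cos(2\pi G\cdot x)$, summed over the shortest vectors of the Leech lattice. As $\alpha\to0$, both $\cP_\alpha(\Lambda)$ and the supremum of $\cP_\alpha$ over all configurations of density $1$ are $1-(\kappa_{24}+o(1))e^{-4\pi/\alpha}$.
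\end{proposition}

Three difficulties shape the proof.
\begin{enumerate}[(a)]
\item The quantity $1-\cP_\alpha(\Lambda)$ is exponentially small in $1/\alpha$, and linear programming bounds control pair sums rather than minima.
\item A competitor is close to $\Lambda$ only on average. It might contain rare defects, and its orientation might vary from place to place.
\item A lower bound for $p_\Gamma$ controls $p_\Gamma-1$ only in $L^1$, so error terms proportional to $p_\Gamma-1$ cannot be tolerated near the defects.
\end{enumerate}
The proof uses compactness and gives no numerical value for $\alpha_0$. It does not decide whether the hexagonal lattice is optimal for all $\alpha$, or whether the Leech lattice is exactly optimal for small $\alpha$.

\section{Related results}
\subsection{Energy minimization}
Universal optimality was proved for $\Z$ by Cohn and Kumar \cite{CK}, for $\Ei$ and the Leech lattice by Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV22}, and recently for the hexagonal lattice by OpenAI \cite{OAI}, with uniqueness added by Faulhuber and Petersen \cite{FP}. These proofs use linear programming bounds of the type introduced by Cohn and Elkies \cite{CE}. We use the sphere packing functions of \cite{Via,CKMRV17} for $d=8,24$. Only our planar case depends on the computer-assisted preprint \cite{OAI}.

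\subsection{Polarization problems}
The general theory is presented in \cite[Chap.~14]{BHS}. Hardin, Kendall and Saff \cite{HKS} solved the problem on the circle for decreasing convex potentials. Besides \cite{FS}, the closest earlier result is that of B\'etermin, Faulhuber and Steinerberger \cite{BFS}: for every $\alpha$, the hexagonal lattice is optimal \emph{among planar lattices}. Its minima had been located by Baernstein \cite{Bae}. Bachoc, Moustrou, Vallentin and Zimmermann \cite{BMVZ} located the minima for $\Ei$ and other lattices when $\alpha$ is large. We know of no earlier optimality theorem for polarization in $\R^8$.

\subsection{Stealthiness and rigidity}
As in \cite{FS}, a good competitor must have small Fourier coefficients at low frequencies. The limiting problem is to make these coefficients vanish on as large a ball as possible. Cohen, Cohn and Viazovska \cite{CCV} solved it for $d=8,24$ by exchanging space and frequency in the Cohn--Elkies bound, and \S\ref{sec:lp} is a quantitative form of their idea. The local comparison with a lattice in \S\ref{sec:pair} is in the spirit of Theil \cite{Theil}. The first two steps of \S\ref{sec:orient} adapt ideas from geometric rigidity \cite{FJM,KLLR}, and the last two resemble the kinetic rigidity arguments of \cite{JOP}.

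\section{Notation and remarks}
\subsection{Basic notation}
We put $t=1/\alpha$ and always assume that $t$ is large. The positive constants $c,C$, and those implied by $\lesssim$, never depend on $t$ or $\Gamma$. Until the end of \S\ref{sec:final}, $\Gamma$ is periodic of density $1$, and
$$\mu=\sum_{y\in\Gamma}\delta_y=\sum_\xi\widehat\mu(\xi)e^{2\pi i\xi\cdot x},\qquad \mu_0=\mu-1.$$
The mean of a periodic function or measure is $\av{F}$. We write $\pr f$ for the average over $y\in\Gamma$ of $\sum_{y'}f(y-y')$, where $y'$ runs over the other members of $\Gamma$. With $\widehat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_\xi\widehat f(\xi)|\widehat\mu(\xi)|^2=f(0)+\pr f.
\end{equation}
A function of $\xi$ written in front of a periodic function or measure acts as a Fourier multiplier. Let $R$ be the minimal length of $\Lambda$, so $R^2=2/\sqrt3,\,2,\,4$. Then
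$$p_\Gamma=1+q\,e^{-s}\mu_0,\qquad q=e^{-\pi tR^2},\qquad s=s(\xi)=\pi t(|\xi|^2-R^2).$$

We fix three radial probability densities: a smooth bump $\eta$ in the unit ball, the weight $\omega=c(1+|x|)^{-d-1}$, and a positive Schwartz function $\varphi$ with $\widehat\varphi\ge0$ supported in $B(0,R/10)$. Dilates are written $\omega_\rho=\rho^{-d}\omega(\cdot/\rho)$.

\subsection{The three lattices}
We use the following standard facts \cite{CS}. The dual $\Lambda^*$ is isometric to $\Lambda$. Its set $\cR$ of shortest vectors generates it, and its other nonzero vectors are longer than $1.2R$. The members of $\cR$ at $60^\circ$ to a given one span $\R^d$. No nonzero quadratic form vanishes on $\cR$ (perfection). The group $\Aut\Lambda\subset O(d)$ contains $-I$, is transitive on $\cR$ and commutes only with scalar matrices. \emph{Invariant} always refers to this group, and a \emph{copy} of $\Lambda$ is its image under an isometry.

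\subsection{Auxiliary functions}\label{sec:aux}
We quote two results.
\begin{enumerate}[(A)]
\item For $d=8,24$ there is a radial Schwartz function $f\ge0$ with $f(0)=\widehat f(0)=1$ and $\widehat f(\xi)\le0$ for $|\xi|\ge R$. It vanishes exactly at the lengths of the nonzero vectors of $\Lambda$. At radius $R$ the zero of $f$ is exactly double and that of $\widehat f$ is simple. This $f$ is the Fourier transform of the function constructed in \cite{Via,CKMRV17}.
\item For $d=2$ and each $\tau\ge1$ there is a real radial Schwartz function $f_\tau\le e^{-\pi\tau|\cdot|^2}$ such that, with an absolute constant $c>0$,
$$\widehat f_\tau(0)-f_\tau(0)=\sum_{\beta\in\Lambda\setminus0}e^{-\pi\tau|\beta|^2},\qquad
\widehat f_\tau(x)\ge c\tau e^{-\pi\tau R^2}(R-|x|)_+^2 .$$
This is the construction of \cite{OAI}, in the form recorded in \cite[Proposition 4.1 and Steps 1--3 of the proof of Lemma 4.2]{FP}.
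\end{enumerate}

\section{The deep holes}\label{sec:holes}
In this section $d\in\{2,8\}$. Let $\cH$ be the set of deep holes and $\nu$ the uniform measure on $\cH$ with mean $1$. For $d=2$, $\widehat\nu$ equals $1$ on the sublattice of $\Lambda^*$ generated by the vectors of length $\sqrt3R$, and $-1/2$ on the rest of $\Lambda^*$. For $d=8$, the set $\cH=\{v/2:v\in\Ei\setminus2\Ei,\ |v|^2\in4\Z\}$ consists of $135$ cosets of $\Ei$. The Gauss sum of $|v|^2/2$ on $\Ei/2\Ei$ is $136-120=16$, which gives
\begin{equation}\label{eq:nu}
135\,\widehat\nu(G)=128\cdot\one_{2\Ei}(G)+8(-1)^{|G|^2/2}-1 .
\end{equation}

\subsection{The minimum for the lattice}
\begin{lemma}\label{lem:cold}
For small $\alpha$, the minimum of $p_\Lambda$ is attained on $\cH$.
\end{lemma}
\begin{proof}
For $d=2$ this is \cite{Bae}. For $d=8$ we have $(p_\Lambda-1)/q\to\Xi$ in $C^2$, where $\Xi(x)=\sum_{G\in\cR}\cos(2\pi G\cdot x)$. That $\min\Xi=-16$ is due to Serre (see \cite{DMMV}), but we also need the equality case. Put $a=\sum G\sin(2\pi G\cdot x)$ and $A=\sum GG^T\cos(2\pi G\cdot x)$. Each root is a difference of two roots in $56$ ways, so
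$$|a|^2+|A|^2=\sum_{G,G'\in\cR}(G\cdot G')(1+G\cdot G')e^{2\pi i(G-G')\cdot x}=1440+112\,\Xi(x)+2\,\Xi(2x).$$
Since $|A|^2\ge(\operatorname{tr}A)^2/8=\Xi^2/2$ and $\Xi(2x)\le240$, we obtain $(\Xi+16)(\Xi-240)\le0$. If $\Xi(x)=-16$, then $2x\in\Ei$ and $A=-4I$. On $\frac12\Ei$ the function $\Xi$ equals $240$ at lattice points, $16$ on the classes of half roots and $-16$ on $\cH$. So $\cH$ is the set of minima of $\Xi$, and they are nondegenerate. They are centers of symmetry of $\Ei$, hence critical points of $p_\Lambda$ for every $\alpha$. The claim follows.
\end{proof}

\subsection{Sampling on the holes}
\begin{lemma}\label{lem:sample}
If $F\in L^2(\R^d)$ has spectrum in $B(0,R)$, then
$$\|F\|_2^2\lesssim\sum_{h\in\cH}\big(|F(h)|^2+|\nabla F(h)|^2\big).$$
\end{lemma}
\begin{proof}
By Poisson summation and Parseval's identity, both sides are integrals over $k\in\R^d/\Lambda^*$ of quadratic forms in $b_G=\widehat F(k+G)$. Only finitely many index sets occur. It therefore suffices to show the following: if $X\subset\Lambda^*$ is a nonempty subset of an open ball of radius $R$ and all $b_G\neq0$, then $P=\sum_{G\in X}b_Ge^{2\pi iG\cdot x}$ and $\nabla P$ do not both vanish on $\cH$. Suppose that they do.

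Let $d=2$. For each $h\in\cH$, the numbers $b_Ge^{2\pi iG\cdot h}$ form an affine dependence of $X$. All distances in $X$ are $R$ or $\sqrt3R$, and $X$ contains no equilateral triangle of side $\sqrt3R$. The only affinely dependent set of this kind is a translate of a rhombus $\{0,G,G',G+G'\}$ with $G,G'\in\cR$. Its dependence is unique up to a factor. Comparing $h$ with $-h$ gives $e^{4\pi iG\cdot h}=1$, which is false.

Let $d=8$. Let $z$ be the center of the ball and $G_0\in X$ a point farthest from $z$. The Voronoi cell $\{x:x\cdot r\le1\text{ for }r\in\cR\}$ has circumradius $1$, so some root $r$ satisfies $r\cdot(G_0-z)\ge|G_0-z|$. The slice $Y=\{G\in X:G\cdot r=G_0\cdot r\}$ then lies in a $7$-dimensional ball of radius less than $1$. Its points are thus at mutual distance $\sqrt2$, and $\#Y\le8$.

If $v/2\in\cH$ and $v\cdot r$ is odd, then $(v+r)/2\in\cH$. The function $P(v/2+\tau r)$ involves at most four consecutive powers of $e^{2\pi i\tau}$ and has double zeros at $\tau=0,1/2$. So it vanishes identically, and $\sum_{G\in Y}b_G(-1)^{G\cdot v}=0$. Multiply by $(-1)^{G'\cdot v}$ with $G'\in Y$, and sum over the classes of such $v$. By \eqref{eq:nu},
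$$0=135\sum_{G\in Y}b_G\big(\widehat\nu(G-G')-\widehat\nu(G-G'+r)\big)=144\,b_{G'}-16\sum_{G\in Y\setminus\{G'\}}b_G .$$
This is impossible when $|b_{G'}|$ is maximal.
\end{proof}

\subsection{A measure on the holes}
\begin{lemma}\label{lem:sigma}
There is an invariant, rapidly decaying probability measure $\sigma$ with the following properties.
\begin{enumerate}[(i)]
\item $\widehat\sigma<0$ on the sphere $|\xi|=R$.
\item Near $0$, $\widehat\sigma=\widehat\varphi_1$ for a positive radial Schwartz function $\varphi_1$.
\item $\supp\sigma=\cH$, and $\widehat\sigma=\widehat\nu$ on $\Lambda^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that each $z\notin\Lambda^*$ is a convex combination $\sum w_ix_i$ of points of $\Lambda^*$ such that
\begin{equation}\label{eq:neg}
\sum_iw_i\,\widehat\nu(y-x_i)<0\qquad\text{for all }y\in\Lambda^*\text{ with }|y-z|=R .
\end{equation}
We use vertices of a Delaunay cell containing $z$. For $d=2$, the point $y-z$ lies in a triangle $G,G',G+G'$ with $G,G'\in\cR$ at $60^\circ$. The weight of $G+G'$ is at most $2/\sqrt3-1<1/3$, and \eqref{eq:neg} follows.

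For $d=8$ we can use only vertices with $|x_i-z|<\sqrt2$. This is clear if the cell is a simplex. Otherwise it is a cross-polytope $\operatorname{conv}\{\pm e_i\}$, and we may assume $z_1\ge\dots\ge z_8\ge0$. Then $|z|<1$ and $|z|^2\le z_1\le1-7z_8$, so $e_1,\dots,e_8,-e_8$ will do. With this choice $y-x_i\notin2\Ei$, and $\sum w_i|x_i-z|^2\le1$ because the covering radius is $1$. By \eqref{eq:nu}, $135\,\widehat\nu(G)\le8|G|^2-25$ for $G\notin2\Ei$. Hence $135$ times the sum in \eqref{eq:neg} is at most $8(2+1)-25=-1$.

For a Schwartz function $k$, the measure $k\cdot\nu$ has Fourier transform $\sum_G\widehat\nu(G)\widehat k(\xi-G)$. Take $\widehat k=\sum w_i\,b(\cdot-x_i+z)$ with a narrow bump $b\ge0$. By \eqref{eq:neg} this transform is $\le0$ on the sphere and $<0$ at its points congruent to $-z$. It also vanishes near $\Lambda^*$. The transform of $\varphi\cdot\nu$ is $\le0$ on the sphere and $<0$ near $\cR$. Adding finitely many functions $k$ and averaging over $\Aut\Lambda$, we obtain a real invariant $k$ for which the transform is $<0$ on the rest of the sphere.

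Let $k^*$ be the radial decreasing majorant of $|k|$, and let $\varphi_1$ be $\varphi+\varphi*k^**k^*$ normalized to integral $1$. Then $\varphi_1\gtrsim|k|$, and $\widehat\varphi_1\gtrsim\widehat\varphi$ is supported in $B(0,R/10)$. Take $\sigma=(\varphi_1+ck)\cdot\nu$ with $c$ small.
\end{proof}

\section{Proof of the Main Result}
The first part of the proof concerns the geometry of an arbitrary periodic configuration.
\begin{enumerate}
\item \S\ref{sec:dist} defines a mean square distance $\cD$ from $\Lambda$ and a local orientation.
\item \S\ref{sec:pair} shows that invariant pair sums differ from their lattice values only to second order.
\item \S\ref{sec:lp} bounds $\cD$ in terms of the Fourier coefficients of $\mu$.
\item \S\ref{sec:orient} shows that changes of orientation over distances of order $t$ are negligible compared with $t\cD+\cS$, where $\cS$ measures how far the spectrum spreads from the sphere $|\xi|=R$.
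\end{enumerate}
The second part finds a place where $p_\Gamma$ is small.
\begin{enumerate}\setcounter{enumi}{4}
\item \S\ref{sec:test} attaches a rotated copy of $\sigma$ to each point of $\Gamma$ and integrates $p_\Gamma$ against the result. One rotation is used on a whole window of size $L\gg t$. Defects then cause no errors proportional to $p_\Gamma-1$.
\item \S\ref{sec:garding} and \S\ref{sec:main} use the sign of $\widehat\sigma$ to gain a multiple of $t\cD+\cS$.
\item \S\ref{sec:hot} disposes of the windows on which $p_\Gamma$ is large. In the others, the low frequencies are controlled by Lemma \ref{lem:sample} (\S\ref{sec:final}).
\end{enumerate}
Everything before \S\ref{sec:final} also holds for $d=24$, and does not use property (iii) of $\sigma$.

\section*{Part 1 of the proof}
\subsection{Distance from the lattice}\label{sec:dist}
We say that $\Gamma$ is $\epsilon$-close to a copy $\Lambda'$ in an open ball if moving each point of $\Lambda'$ by at most $\epsilon$ gives a configuration that agrees with $\Gamma$ there. Let $e_\rho(x)$ be the least $\epsilon\le1/100$ for which $\Gamma$ is $\epsilon$-close to some copy in $B(x,\rho)$, and $1/100$ if there is none. With $n(x)=\mu(B(x,1))$ and a large constant $n_0$, put
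$$E=e_{20}+n\one_{\{n>n_0\}},\qquad\bar e=\omega*E,\qquad\cD=\av{E^2}+\av{|\varphi*\mu_0|^2}.$$
Note that $\av{\bar e^2}\le\cD$ and $\mu(B(x,\rho))\lesssim\rho^C(1+\bar e(x))$ for $\rho\ge1$.

Choose, measurably and periodically in $x$, a copy $\Lambda_x$ realizing $e_{20}(x)$, or an arbitrary copy if there is none. It is a translate of $Q(x)\Lambda$ with $Q(x)\in O(d)$. The \emph{orientation} $T(x)$ is the class of $Q(x)$ in the compact manifold $\cM=O(d)/\Aut\Lambda$, which we embed in a Euclidean space. For an invariant function, multiplier or measure $K$, we write $K^z$ for its rotation by $Q(z)$.

Two copies that are $\epsilon$-close in a ball of radius $15$, with $\epsilon$ small, differ by an isometry that is $O(\epsilon)$ from the identity there. Chaining overlapping balls, we find that for $\rho\ge20$
\begin{equation}\label{eq:chain}
\Gamma\text{ is $\rho^C\bar e(x)$-close to $\Lambda_x$ in $B(x,\rho)$, provided }\rho^C\bar e(x)<1/100 .
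\end{equation}
In particular $e_\rho\lesssim\rho^C\bar e$ and $|T(x)-T(x')|\lesssim(1+|x-x'|)^C\bar e(x)$. Also, $\cD=0$ only if $\Gamma$ is a copy of $\Lambda$. For a fixed Schwartz norm $\|\cdot\|$ we have
\begin{equation}\label{eq:compare}
|k*(\mu-\delta_{\Lambda_x})(x)|\lesssim\|k\|\,\bar e(x).
\end{equation}
To see this, split $k$ smoothly into dyadic annuli. Use \eqref{eq:chain} where it applies, and bound both measures by their mass elsewhere.

\subsection{Pair sums}\label{sec:pair}
An \emph{edge} is a pair $\beta,\beta'\in\Lambda$ at distance $R$. Its \emph{elongation} under $a:\Lambda\to\R^d$ is $(\beta-\beta')\cdot(a(\beta)-a(\beta'))$.

\begin{lemma}\label{lem:frame}
On $B(0,\rho)$, $\rho\ge20$, the map $a$ differs from an infinitesimal isometry by at most $C\rho^C$ times the largest absolute elongation of an edge in $B(0,C\rho)$.
\end{lemma}
\begin{proof}
Suppose first that all elongations vanish. Then $r\cdot a$ is $r$-periodic for each shortest vector $r$. Let $r+r'+r''=0$ be shortest vectors, and apply the difference operator $\Delta_{r'}\Delta_{r''}$ to $r\cdot a+r'\cdot a+r''\cdot a=0$. This gives $\Delta_{r'}\Delta_{r''}(r\cdot a)=0$, hence $\Delta_{r'}^2(r\cdot a)=0$ by periodicity. For fixed $r'$ these $r$ span $\R^d$, so $\Delta_{r'}^2a=0$ for all $r'$. Thus $a$ is a polynomial. By perfection it is affine, and its linear part is skew.

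Consequently, a linear functional of finitely many values of $a$ that annihilates infinitesimal isometries is a finite combination of elongations. This proves the case $\rho=20$, and chaining gives the rest.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $\psi$ be a probability density and $\Omega=\int\psi(x')\av{|T(\cdot+x')-T|^2}\,dx'$. Uniformly for invariant $K$ in a bounded set of Schwartz functions, the mean over $z$ of $\sum_{y\in\Gamma}\psi(y-z)(K^z*\mu)(y)$ is
$$\sum_{\beta\in\Lambda}K(\beta)+O(\cD+\Omega).$$
For radial $K$ it follows that $\sum_\xi\widehat K|\widehat\mu|^2=\sum_{\Lambda^*}\widehat K+O(\cD)$.
\end{lemma}
\begin{proof}
Let $X=\pr{(|x|^2-R^2)\one_{\{||x|-R|<1/10\}}}$. We show that, for a constant $b\neq0$, the mean equals
\begin{equation}\label{eq:pairX}
\sum_\beta K(\beta)+bX\sum_\beta\beta\cdot\nabla K(\beta)+O(\cD+\Omega).
\end{equation}
By a dyadic decomposition it suffices to do this, with error $O(\rho^C(\cD+\Omega))$, when $K$ is supported in $B(0,\rho)$ and $\|K\|_{C^2}\le1$.

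Call $y\in\Gamma$ regular if $\bar e(y)\le\rho^{-C'}$, with $C'$ large. The other points contribute $O(\rho^C\cD)$. Around a regular $y$, label the points of $\Gamma$ as $y_\beta$ for $\beta\in\Lambda\cap B(0,C\rho)$, with $y_0=y$. The labeling is unique up to $\Aut\Lambda$, and we choose it so that
$$a(\beta)=Q(z)^{-1}(y_\beta-y)-\beta=O\big(\rho^C(\bar e(y)+|T(y)-T(z)|)\big).$$
Terms quadratic in $a$ contribute $O(\rho^C(\cD+\Omega))$ to the mean. Up to such terms,
$$(K^z*\mu)(y)=\sum_\beta K(\beta)+\sum_\beta\nabla K(\beta)\cdot a(\beta).$$
By invariance $\sum\nabla K(\beta)=0$ and $\sum\nabla K(\beta)\beta^T$ is scalar, so the last sum annihilates infinitesimal isometries. By Lemma \ref{lem:frame} it is a combination of elongations with coefficients $O(\rho^C)$, which we may take to be invariant. Up to quadratic terms, an elongation equals $(|y_\beta-y_{\beta'}|^2-R^2)/2$, and this does not involve $Q(z)$.

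Now sum over $y$. A pair of neighbors in $\Gamma$ with only regular points within distance $C\rho$ receives the sum of the coefficients of all edges in one direction. That sum is independent of the direction. Testing with $a(\beta)=\beta$ shows that it is a fixed nonzero multiple of $\sum\beta\cdot\nabla K(\beta)$. The remaining pairs contribute $O(\rho^C\cD)$. This proves \eqref{eq:pairX}.

If $K$ is radial, the mean equals $\sum\widehat K|\widehat\mu|^2$ for every $\psi$, and the choice $\psi=\eta$ gives $\Omega\lesssim\cD$. For $K=\varphi*\varphi$ the mean is $1+O(\cD)$, while $\sum K(\beta)=1$ and $\sum\beta\cdot\nabla K(\beta)=-d$ by Poisson summation. Hence $X=O(\cD)$.
\end{proof}

\subsection{The linear programming step}\label{sec:lp}
\begin{proposition}\label{pro:lp}
There is a bounded smooth radial function $g$, with $g\le0$ for $|\xi|\ge R$ and $g(\xi)=R^2-|\xi|^2+O((|\xi|-R)^2)$, such that for all $\Gamma$
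$$\cD\lesssim\sum_{\xi\ne0}g(\xi)|\widehat\mu(\xi)|^2.$$
\end{proposition}
\begin{proof}[Proof for $d=8,24$]
Let $g$ be a multiple of $\widehat f+\widehat\varphi^2$, with $f$ from (A). By \eqref{eq:poisson} we must show that $\av{E^2}\lesssim\cD_0:=\pr f+\av{|\varphi*\mu_0|^2}$. A unit ball with $n>n_0$ points contains $\gtrsim n^2$ pairs at distance below $1/10$, so only $e_{20}$ needs attention.

Fix $\rho$ and $\epsilon$. We claim that $e_\rho(x)>\epsilon$ forces
$$\sum_{y}\omega(x-y)\sum_{y'\neq y}f(y-y')+\omega*|\varphi*\mu_0|^2(x)\ge c(\rho,\epsilon).$$
Otherwise a limit of translates gives a configuration with $e_{\rho+1}(0)\ge\epsilon$ and $\varphi*\mu=1$, in which all distances are zeros of $f$. As in \cite[\S8]{CE}, a translate of it generates an even lattice $\Lambda'$ of full rank, whose covolume is at least $1$. Since $\varphi*\delta_{\Lambda'}\ge\varphi*\mu=1$, the covolume is $1$ and the configuration is all of $\Lambda'$. Its minimal length is at least $R$, so it is a copy of $\Lambda$, a contradiction.

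The set $\{e_\rho>\epsilon\}$ therefore has density at most $C(\rho,\epsilon)\cD_0$. Let $\rho$ be a large constant. Off this set, Lemma \ref{lem:frame} bounds $e_{20}$ by $Ce_\rho^2$ plus a constant times the largest deviation from $R$ of a nearby edge length. The square of that deviation is $\lesssim f$, as the zero is exactly double. Hence $\av{E^2}\le C(\epsilon)\cD_0+C\epsilon^2\av{E^2}$, and we take $\epsilon$ small.
\end{proof}

\begin{proof}[Proof for $d=2$]
We first show that
\begin{equation}\label{eq:overlap}
\cD\lesssim\pr{(R-|x|)_+^2}+\av{|\varphi*\mu_0|^2}.
\end{equation}
Let $V_y$ be the Voronoi cell of $y$ intersected with $B(y,10)$. At a multiple point one member gets the cell and the others get $\emptyset$. Let $o(y)$ be the largest overlap $(R-|y'-y''|)_+$ of a pair in $B(y,30)$. Let $\iota(y)$ be the distance, truncated at $1/100$, from $\Gamma\cap B(y,3/2)$ to a regular hexagon of side $R$ together with its center $y$. Then
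\begin{equation}\label{eq:voronoi}
|V_y|-1\ge c\,\iota(y)-C\,o(y).
\end{equation}
If $\iota$ is bounded below, this follows by compactness from a classical fact \cite{FT}: in a packing with minimal distance $R$, every Voronoi cell has area at least $1$, with equality only for the regular hexagon of inradius $R/2$. If $\iota$ is small, let the six neighbors have distances $R+a_i$ and successive angles $\pi/3+b_i$. Then $|V_y|-1=c\sum a_i+O(\iota^2)$, $a_i\ge-o$, $\sum b_i=0$ and $b_i\ge-C(o+\sum|a_j|+\iota^2)$. These relations give \eqref{eq:voronoi}.

Let $U$ be the complement of the cells and $\varpi=\one_U+\sum\iota(y)\delta_y$. Nearly regular hexagons fit together, so $E(x)\lesssim\varpi(B(x,30))$. With $j_y=\int_{V_y}\int_0^1(x-y)\,\delta_{y+\tau(x-y)}\,d\tau\,dx$ we have
$$\one_U+\sum_y(|V_y|-1)\delta_y=-\mu_0+\dv\sum_yj_y .$$
For a copy of $\Lambda$, the field $J=\varphi*\sum j_y$ is constant because of the support of $\widehat\varphi$, and it is zero by symmetry. The argument for \eqref{eq:compare} therefore gives $|J|\lesssim\bar e\lesssim\omega*\varpi$. Convolve the last identity with $\omega_\rho*\varphi$ and use $|\nabla\omega_\rho|\lesssim\omega_\rho/\rho$. Uniformly in $\rho\ge1$,
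$$\omega_\rho*\varpi\lesssim\omega_\rho*\Big(\sum_yo(y)\delta_y+|\varphi*\mu_0|\Big)+\rho^{-1}\omega_\rho*\varpi .$$
Fix $\rho$ large, absorb the last term, square and take means. Balls with more than $n_0$ points are handled as in the case $d=8,24$. This proves \eqref{eq:overlap}.

Let $\vartheta$ be a radial cutoff equal to $1$ on $B(0,1.1R)$ and supported in $B(0,1.2R)$. Write $e^{-\pi\tau(|\xi|^2-R^2)}=g_\tau+\widehat K_\tau$ with $g_\tau=\vartheta\,(e^{-\pi\tau(|\xi|^2-R^2)}-1)$. The functions $K_\tau$, $\tau\ge1$, are bounded in Schwartz space. By (B), \eqref{eq:poisson} and Lemma \ref{lem:pair},
$$\sum_{\xi\neq0}g_\tau|\widehat\mu|^2\ge c\tau\pr{(R-|x|)_+^2}-C\cD .$$
By \eqref{eq:overlap}, a multiple of $g_\tau+\tau\widehat\varphi^2$ has the required properties for a fixed large $\tau$.
\end{proof}

\subsection{The orientation changes slowly}\label{sec:orient}
Let $0\le\chi\le1$ be a smooth radial cutoff, equal to $1$ for $||\xi|-R|\le\delta$ and supported in $||\xi|-R|<2\delta$. We fix $\delta<R/20$ so small that $\widehat\sigma<0$ and $|\pi tg+s|\le|s|/10$ on $\supp\chi$. Put
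$$\cS=\sum_{\xi\ne0}\big(s_-^2+\chi^2\min(s_+^2,s_+)\big)|\widehat\mu(\xi)|^2 .$$

\begin{proposition}\label{pro:orient}
As $t\to\infty$, uniformly in $\Gamma$,
$$\sup_{|x'|\le t}\av{|T(\cdot+x')-T|^2}\le o(1)\,(t\cD+\cS).$$
\end{proposition}
\begin{proof}
Let $u=\chi\mu$, $u_\tau=e^{-i\tau s}u$ and
$$\cA=\omega_t*\Big(t\bar e^2+\int_0^1|u_\tau-u|^2\,\frac{d\tau}{\tau^2}\Big).$$
By Parseval's identity, $\av\cA\lesssim t\cD+\cS$. Let $\osc(z)$ be the average of $|T(x)-T(x')|^2$ over $x,x'\in B(z,2t)$. It suffices to show that, for each $\epsilon>0$ and large $t$, we have $\osc\le\epsilon\cA$ everywhere. This is trivial where $\cA\ge C/\epsilon$.

\smallskip\emph{Step 1: the gradient of the orientation.} We construct a bounded smooth map $\widetilde T$ such that
\begin{equation}\label{eq:curl}
|\widetilde T-T|\lesssim\bar e,\qquad\nabla\widetilde T=\dv F+F',\qquad|F|\lesssim\bar e,\quad|F'|\lesssim\bar e^2 .
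\end{equation}
Near a point where $\bar e$ is small, choose mutually close isometries $I_y$ mapping $\Lambda_y$ onto $\Lambda$, and set $\Psi(x)=\int\eta(x-y)I_y(x)\,dy$. This map is well defined up to composition with a symmetry of $\Lambda$. Locally it is within $O(\bar e)$ of an isometry in $C^2$.

Write $\nabla\Psi=O(I+S)$ with $O$ orthogonal and $S$ symmetric. The matrix $S$, the skew matrices $W_k=O^{-1}\partial_kO$ and the class $T'\in\cM$ of $O^{-1}$ are single valued, and $S$, $\nabla S$, $W_k$ are $O(\bar e)$. The symmetry of the second derivatives of $\Psi$ gives
$$(W_k)_{ij}=\partial_jS_{ik}-\partial_iS_{jk}+O(\bar e^2).$$
Now $\partial_kT'$ is linear in $W_k$, with coefficients that are smooth functions of $T'$. Moving the derivatives off $S$ gives \eqref{eq:curl} for $T'$. Finally, multiply $T'$ by a cutoff at unit scale that differs from $1$ only where $\bar e\gtrsim1$.

\smallskip\emph{Step 2: small values and compactness.} Let $Y$ be the radial vector field supported in the unit ball with $\dv Y=\delta_0-\eta$. Then $\xi\otimes\widehat Y$ is bounded, $Y\in L^{p}$ for $p=1+1/d$, and
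\begin{equation}\label{eq:Y}
\widetilde T-\eta_\rho*\widetilde T=\rho Y_\rho*\dv F+\rho Y_\rho*F' .
\end{equation}
Take $\rho=t$ and normalized norms on $B(z,2t)$. The first term is $O(\sqrt{\cA/t})$ in $L^2$, and the second is $O(\cA)$ in $L^p$. The oscillation of $\eta_t*\widetilde T$ is $O(\sqrt{\cA/t}+\cA)$. As $T$ is bounded, $\osc\lesssim\cA/t+\cA^p$ when $\cA\le1$. This settles the case of small $\cA$.

If the claim fails, there is thus a sequence of configurations with $t\to\infty$, $\cA(0)\lesssim1$ and $\osc(0)\gtrsim1$. Rescale by $x=tX$. Then $F\to0$ in $L^2_{\rm loc}$, and $tF'$ is bounded in $L^1_{\rm loc}$. By \eqref{eq:Y} with $\rho/t$ small, a subsequence of $T(tX)$ converges in $L^1_{\rm loc}$. By \eqref{eq:curl}, the limit is a nonconstant map in $BV_{\rm loc}(\R^d;\cM)$. We again call it $T$, and write $\cR(X)$ for the rotated copy of $\cR$ determined by $T(X)$.

The functions $u(tX)$ are bounded in $L^2(\omega\,dX)$. By \eqref{eq:compare}, on balls of any fixed radius in $x$ they are asymptotically, in mean square, sums of unimodular plane waves with frequencies $Q(x)\cR$. So their Wigner measure \cite{LP} at scale $1/t$ is
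$$\fm=\sum_{G\in\cR(X)}\delta_G(d\xi)\,dX .$$
The multiplier $e^{-i\tau s}$ is the free Schr\"odinger evolution. Hence the Wigner measure $\fm_\tau$ of $u_\tau(tX)$ is the image of $\fm$ under $(X,\xi)\mapsto(X+\tau\xi,\xi)$.

Put $\Delta(\tau)=\liminf\int\omega(X)|u_\tau-u|^2(tX)\,dX$, and let $\fn_\tau$ be a Wigner measure of $(u_\tau-u)(tX)$ along a subsequence realizing this limit. Its mass over any fixed ball is $O(\Delta(\tau))$. The triangle inequality gives
\begin{equation}\label{eq:hell}
\big|\sqrt{\fm_\tau}-\sqrt{\fm}\big|\le\sqrt{\fn_\tau},
\end{equation}
for the measures of sets and hence also for densities. By Fatou's lemma $\int_0^1\Delta(\tau)\tau^{-2}d\tau<\infty$. Therefore $\Delta(\tau)=o(\tau)$ along a sequence $\tau\to0$, to which we now restrict. We show that this forces $T$ to be constant. For the properties of $BV$ maps used below, see \cite[Chap.~3]{AFP}.

\smallskip\emph{Step 3: there are no jumps.} Let $X_0$ be a jump point with normal $\mathbf n$ and traces $\cR^-\neq\cR^+$. Some $G\in\cR^-\setminus\cR^+$ has $G\cdot\mathbf n>0$. Indeed, each member of $\cR^-$ orthogonal to $\mathbf n$ is a sum of two that are not, so otherwise $\cR^-=\cR^+$.

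Consider the product of the positive half of $B(X_0,\tau)$ with a small ball around $G$. Its $\fm$-measure is $o(\tau^d)$. Its $\fm_\tau$-measure is $\gtrsim\tau^d$, because mass arrives from the negative side. By \eqref{eq:hell}, $\fn_\tau(B(X_0,\tau)\times\R^d)\ge c(X_0)\tau^d$ for $\tau<\tau(X_0)$. If the jump set had positive $(d-1)$-dimensional measure, it would have a bounded subset of positive outer measure on which these constants are uniform. That subset contains $\gtrsim\tau^{1-d}$ centers of disjoint balls of radius $\tau$. This gives $\Delta(\tau)\gtrsim\tau$, a contradiction. Thus $|DT|$-almost every point is a point of approximate continuity of $T$.

\smallskip\emph{Step 4: the diffuse part vanishes.} By the chain rule, the density of $k\cdot DT$ with respect to $|DT|$ is tangent to $\cM$. It is therefore an infinitesimal rotation $A(k)\in\mathfrak{so}(d)$, linear in $k\in\R^d$.

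Let $\Theta(T,\xi)$ be smooth and compactly supported, and let it vanish whenever $T\in\cM$ and $\xi$ lies in the corresponding copy of $\cR$. For a test function $\zeta$, put $T_\tau=\eta_\tau*T$ and $b(X,\xi)=\zeta(X)\Theta(T_\tau(X),\xi)$. Since $T_\tau-T=O(\tau)$ in $L^1_{\rm loc}$, we have $\int b^2d\fm\lesssim\tau$. So \eqref{eq:hell} gives
$$\Big|\int b\,d(\fm_\tau-\fm)\Big|\lesssim\Delta(\tau)+\sqrt{\tau\Delta(\tau)}=o(\tau).$$
On the other hand, up to $O(\tau^2)$, this integral equals
$$\int\zeta(X)\sum_{G\in\cR(X)}\int_0^\tau\partial_T\Theta\big(T_\tau(X+\tau'G),G\big)\big[(G\cdot\nabla)T_\tau(X+\tau'G)\big]\,d\tau'\,dX .$$
Insert $\nabla T_\tau=\eta_\tau*DT$, use Fubini's theorem and divide by $\tau$. Approximate continuity and dominated convergence give
$$0=\int\zeta\sum_{G}\partial_T\Theta(T,G)[A(G)]\,d|DT|=-\int\zeta\sum_G\nabla_\xi\Theta(T,G)\cdot A(G)G\;d|DT| .$$
The second equality holds because $\Theta$ stays zero when $T$ and $G$ rotate together. The values $\nabla_\xi\Theta(T,G)$ form an arbitrary smooth vector field. Hence, $|DT|$-almost everywhere, $A(G)G=0$ for all $G\in\cR(X)$. By perfection, $A(k)k=0$ for all $k$.

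Let $P_j(X,k)=\sum_{G\in\cR(X)}(G\cdot k)^j$. Since $k\cdot A(k)G=-G\cdot A(k)k=0$, the chain rule gives $k\cdot\nabla_XP_j(X,k)=0$. So the spectrum of $P_j(\cdot,k)$ lies in $k^\perp$. As $P_j$ is a polynomial in $k$, its spectrum is in fact contained in $\{0\}$. Being bounded, $P_j$ does not depend on $X$. This holds for every $j$, so $\cR(X)$ and $T$ are constant, a contradiction.
\end{proof}

\section*{Part 2 of the proof}
\subsection{The test measures}\label{sec:test}
Put
$$\kappa=-\sum_{G\in\Lambda^*\setminus0}\widehat\sigma(G)e^{-s(G)}=O(1).$$
For $d\in\{2,8\}$ we have $\cP_\alpha(\Lambda)=1-\kappa q$ by Lemmas \ref{lem:cold} and \ref{lem:sigma}. We assume from now on that $p_\Gamma\ge1-\bar vq$ for some $\bar v\in[0,\kappa]$. This means that
$$v:=\bar v+e^{-s}\mu_0\ge0 .$$

We may also assume $n\le2t^d$. To see this, pass to a period lattice without short vectors. If $B(x,1)$ contains $N>t^d$ points, replace them periodically by the points of $\frac12\Z^d$ in $B(x,r)$, where $r=C\sqrt{t\log N}$. There are fewer than $N$ new points. Their potential is at least $1$ in $B(x,r)$, and outside this ball the nearest new point alone contributes more than the $N$ old ones. So the lower bound for $p_\Gamma$ persists. After finitely many such steps, restore the density by adding points in sparsely occupied places. If any replacement was made, we can arrange that the result is not a copy of $\Lambda$.

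Let $\psi$ be the probability density $c\,\varphi*(1+|x|^2)^{-3d}$. It has spectrum in the unit ball and satisfies $\psi\asymp(1+|x|)^{-6d}$ and $|\nabla\psi|\lesssim\psi$. Let $L=Mt$, with a large constant $M$ to be fixed in \S\ref{sec:main}, and put
$$(F,F')_z=\int\psi_L(x-z)F\,\overline{F'},\qquad\|F\|_z^2=(F,F)_z .$$
Call a multiplier $a$ \emph{slow} if $|\partial^\beta a|\le C_\beta t^{|\beta|}$ for all $\beta$. Slow multipliers are bounded for $\|\cdot\|_z$, uniformly in $L\ge t$, because on the Fourier side this norm is equivalent to a dilated $H^{-3d}$ norm.

Our test quantity is
$$H(z)=(\sigma^z*v,\mu)_z\ge0 .$$
By property (ii), $W(z):=(\sigma^z*v,1)_z$ equals $\psi_L*\varphi_1*v(z)$. Thus $W\ge0$, $\av W=\bar v$, and
\begin{equation}\label{eq:H}
H(z)=W(z)+\bar v\,(1,\mu_0)_z+(\widehat\sigma^ze^{-s}\mu_0,\mu_0)_z .
\end{equation}

We now split the multiplier in the last term. Write $e^{-s}=1+m_0(s)+m_1(s)$. Here $m_0$ is smooth, equals $e^{-s}-1$ for $s\ge-3$ and $-2s$ for $s\le-4$, and lies between these two functions on $[-4,-3]$. Then $m_1\ge0$ is supported in $s\le-3$. Write $1-\chi^2=\chi_{\rm in}+\chi_{\rm out}$, separating the parts inside and outside the sphere $|\xi|=R$. By (i) there is a smooth invariant function $\Phi\asymp1$, with bounded derivatives, that equals $-\widehat\sigma$ on $\supp\chi$. Let $\lambda>0$ be its value on $\cR$. Then
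\begin{equation}\label{eq:split}
\widehat\sigma e^{-s}=\widehat K-\Phi\chi^2m_0-\Phi m_1+r,
\end{equation}
where $\widehat K=\widehat\sigma(\chi^2+\chi_{\rm out}e^{-s})$ and $r=\chi_{\rm in}(\widehat\sigma e^{-s}+\Phi m_1)$.

Let $0\le\Pi\le1$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Put $\Pi_j=\Pi(s+j)$ and
$$w=\Pi_1(v-\bar v)=e^{-s}\Pi_1\mu_0 .$$
The last term of \eqref{eq:split} satisfies
\begin{equation}\label{eq:r}
|(r^z\mu_0,\mu_0)_z|\lesssim e^{-ct}\|w\|_z^2 .
\end{equation}
Indeed, $r^z\mu_0=r^ze^sw$ and $re^s$ is slow. In the second entry only frequencies $|\xi|\le R-\delta/2$ matter, and there $\mu_0=e^sw$ with $e^s$ exponentially small.

\subsection{A positivity lemma}\label{sec:garding}
The term $\Phi m_1$ is exponentially large, but it has a sign. The following inequality of G\aa rding type shows that localization preserves this sign.

\begin{lemma}\label{lem:garding}
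There is $c_0>0$ such that, for every $\varepsilon\in(0,1)$ and $M\ge M(\varepsilon)$,
$$(\Phi^zm_1\mu_0,\mu_0)_z\ge c_0\|s\Pi_4\mu_0\|_z^2-\varepsilon\|\Pi_1\mu_0\|_z^2 .$$
\end{lemma}
\begin{proof}
The pairing only couples frequencies at distance at most $1/L$. For large $M$ we may therefore replace $\mu_0$ by $F=\Pi_1\mu_0$ in both entries. The multiplier $m=\Phi^zm_1+\varepsilon$ satisfies $|\partial^\beta m|\le C_{\beta,\varepsilon}t^{|\beta|}m$. With $b=\sqrt m\,F$,
$$(mF,F)_z-\|b\|_z^2=\sum_{\xi,k}\widehat{\psi_L(\cdot-z)}(k)\Big(\sqrt{\frac{m(\xi)}{m(\xi+k)}}-1\Big)\widehat b(\xi)\,\overline{\widehat b(\xi+k)} .$$
The bracket equals $tk\cdot a(\xi,tk)$, where $a$ is slow in $\xi$ and uniformly smooth in the second variable for $|tk|\le2$. Cut off in that variable and expand in a Fourier series. For $|tk|\le1$ this gives $a(\xi,tk)=\sum_{j\in\frac14\Z^d}a_j(\xi)e^{2\pi ij\cdot tk}$, with slow multipliers $a_j$ whose constants decay rapidly in $j$. The difference above is thus
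$$\frac1{2\pi i}\sum_j\int t\nabla\psi_L(x-z+tj)\cdot(a_jb)(x)\,\overline{b(x)}\,dx .$$
Since $|t\nabla\psi_L(x+tj)|\lesssim M^{-1}(1+|j|)^{6d}\psi_L(x)$, it is at most $C_\varepsilon M^{-1}\|b\|_z^2$ in absolute value. So $(mF,F)_z\ge\frac12\|b\|_z^2$ for large $M$. Finally, $s\Pi_4/\sqrt m$ is slow uniformly in $\varepsilon$, and hence $\|s\Pi_4\mu_0\|_z\lesssim\|b\|_z$.
\end{proof}

Combining \eqref{eq:H}--\eqref{eq:r} with Lemma \ref{lem:garding}, we obtain
\begin{equation}\label{eq:box}
H(z)\le W(z)-\kappa+B(z)+Ce^{-ct}\|w\|_z^2,
\end{equation}
where
\begin{align*}
B(z)={}&\kappa+\bar v\,(1,\mu_0)_z+(K^z*\mu,\mu)_z-(\Phi^z\chi^2m_0\mu,\mu)_z\\
&-c_0\|s\Pi_4\mu_0\|_z^2+\varepsilon\|\Pi_1\mu_0\|_z^2 .
\end{align*}
We have written $\mu$ for $\mu_0$ in two terms whose multipliers vanish near $\xi=0$.

\subsection{The main contribution}\label{sec:main}
\begin{lemma}\label{lem:main}
For suitable fixed $\varepsilon$ and $M$, we have $\av B\le-c\,(t\cD+\cS)$.
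\end{lemma}
\begin{proof}
Let $\Omega$ be as in Lemma \ref{lem:pair} for the density $\psi_L$. The second term of $B$ has mean zero. The functions $K$ are bounded in Schwartz space, and $\sum_\Lambda K=\sum_{\Lambda^*}\widehat K=-\kappa$. So the first three terms have mean $O(\cD+\Omega)$.

In the fourth term write $\Phi=\lambda+(\Phi-\lambda)$. The constant $\lambda$ contributes $-\lambda\sum\chi^2m_0|\widehat\mu|^2$. The rest contributes $-\av{(\chi m_0\mu)\,U}$, where
$$U(x)=\sum_{y\in\Gamma}\int\psi_L(y-z)\,k^z(x-y)\,dz,\qquad\widehat k=(\Phi-\lambda)\chi .$$
Replacing $k^z$ by $k^x$ changes $U(x)$ by $O\big(\bar e(x)+\int\psi_L(x-z)|T(z)-T(x)|\,dz\big)$. What remains is $k^x*\mu(x)$, which is $O(\bar e(x))$ by \eqref{eq:compare} because $\widehat k$ vanishes on $\Lambda^*$. Hence $\av{U^2}\lesssim\cD+\Omega$. Also $\av{|\chi m_0\mu|^2}\lesssim\cS$. Altogether,
\begin{equation}\label{eq:meanB}
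\av B\le-\lambda\sum_{\xi\neq0}\Upsilon|\widehat\mu|^2+C(\cD+\Omega)+C\sqrt{\cS(\cD+\Omega)},
\end{equation}
where $\Upsilon=\chi^2m_0+(c_0s^2\Pi_4^2-\varepsilon\Pi_1^2)/\lambda$. We claim that, for small $\varepsilon$ and large $t$,
$$\Upsilon\ge\pi tg+c\,\big(s_-^2+\chi^2\min(s_+^2,s_+)\big).$$
As $\Pi_1^2\le s_-^2$, it is enough to check this for $\varepsilon=0$.
\begin{itemize}
\item For $-5\le s\le1$ we have $\chi=1$, $m_0+s\gtrsim s^2$ and $\pi tg=-s+O(s^2/t)$.
\item For $s\ge1$ we have $m_0\ge-0.7s$ and $-\pi tg\ge0.9\chi^2s$.
\item For $s\le-5$ we have $\Pi_4=1$. Where $\chi=1$, also $m_0=2|s|\ge\pi tg$. Elsewhere $|s|\gtrsim t$, so $\pi tg=o(s^2)$.
\end{itemize}
This fixes $\varepsilon$, and we take $M=M(\varepsilon)$. By Proposition \ref{pro:lp}, the sum in \eqref{eq:meanB} is $\gtrsim t\cD+\cS$. By the triangle inequality and Proposition \ref{pro:orient},
$$\Omega\lesssim M^2\sup_{|x'|\le t}\av{|T(\cdot+x')-T|^2}\le o(1)\,(t\cD+\cS).$$
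The other terms of \eqref{eq:meanB} are therefore negligible.
\end{proof}

\subsection{Windows on which the potential is large}\label{sec:hot}
Let $V=\omega_L*W\asymp\omega_L*v$. The kernel of $\Pi_1$ and its derivatives are $O((1+|x|/t)^{-N})$ for every $N$. Since $v\ge0$, it follows that
\begin{equation}\label{eq:w}
|\partial^\beta w(x)|\lesssim t^d\,(1+V(z))\,(1+|x-z|/L)^{d+1},\qquad|\beta|\le2 .
\end{equation}
In particular $\|w\|_z\lesssim t^d(1+V(z))$. We next show that
\begin{equation}\label{eq:B}
|B(z)|\lesssim t^{-1/2}(t+V(z)).
\end{equation}
We have $n\lesssim\varphi*\mu=1+\widehat\varphi e^sw\lesssim1+e^{-ct}V$. As $n\le2t^d$, this gives $\|n\|_z^2\lesssim1+e^{-ct}V(z)$, and we also have $V\le e^{Ct}$. A slow multiplier $a$ supported in a fixed ball satisfies $\|a\mu_0\|_z\lesssim1+\|n\|_z$. Splitting $1=(1-\Pi_j)+\Pi_j$ with $j\ge4$, we get
$$\|\Phi^z\chi^2m_0\mu\|_z+\|s\Pi_4\mu_0\|_z\lesssim j(1+\|n\|_z)+e^{-j/2}\|w\|_z .$$
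The choice $j=C\log(t+V)$ yields $|B|\lesssim(1+e^{-ct}V)\log^2(t+V)$, which implies \eqref{eq:B}.

Let $\cB=\{V>t\}\cup\{W>t/2\}$, and let $\cG$ be its complement. Since $V\le t/2+\omega_L*(W\one_\cB)$, we have $V\le2\,\omega_L*(W\one_\cB)$ where $V>t$. On the rest of $\cB$ we have $V\le t\le2W$. Hence $\av{(t+V)\one_\cB}\lesssim\av{W\one_\cB}$, and \eqref{eq:B} gives
$$\av{(W-\kappa+B)\one_\cB}\ge\tfrac12\av{W\one_\cB}\gtrsim t\av{\one_\cB}.$$
Now integrate \eqref{eq:box} over $\cG$, and use $\av W=\bar v$ and Lemma \ref{lem:main}. With $Z=\av{\one_\cG(z)\|w\|_z^2}$, the result is
\begin{equation}\label{eq:key}
(\kappa-\bar v)+\av{H\one_\cG}+t\cD+t\av{\one_\cB}\lesssim e^{-ct}Z .
\end{equation}
All four terms on the left are nonnegative.

\subsection{The final estimates}\label{sec:final}
Let $d\in\{2,8\}$ and suppose that $\cP_\alpha(\Gamma)\ge\cP_\alpha(\Lambda)$, so that we may take $\bar v=\kappa$. Because of the factor $e^{-ct}$ in \eqref{eq:key}, we can afford to lose powers of $t$.

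\begin{lemma}\label{lem:Z}
For $x\in\cG$ we have $w(x)^2\lesssim t^C\big(H(x)+\bar e(x)^2\big)+t^{-1}\|w\|_x^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:w} we may assume that $\bar e(x)$ is below a large negative power of $t$. Then \eqref{eq:chain} applies in $B(x,2t^2)$.

The spectrum of $w$ lies in $|\xi|\le R-c/t$. Apply Lemma \ref{lem:sample}, for the holes $\cH_x$ of $\Lambda_x$, to the product of $w$ with $\varphi(c(\cdot-x)/t)$. For every $N$,
$$w(x)^2\lesssim\sum_{h\in\cH_x}(1+|h-x|/t)^{-N}\big(w(h)^2+|\nabla w(h)|^2\big).$$
Since $w$ is band-limited, the holes with $|h-x|>t^2$ contribute $O(t^{-1}\|w\|_x^2)$ when $N$ is large.

Let $|h-x|\le t^2$, and define $k$ by $\widehat k=e^{-s}(1-\Pi_1)$. Each Schwartz norm of $k$ is $O(t^C)$, and $v=\kappa+w+k*\mu$. The corresponding function for $\Lambda_x$ is $\kappa+k*\delta_{\Lambda_x}$, which vanishes with its gradient on $\cH_x$. By \eqref{eq:compare}, applied to translates of $k$ and $\nabla k$,
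$$|w(h)|+|\nabla w(h)|\lesssim v(h)+|\nabla v(h)|+t^C\bar e(x).$$
Write $h=\gamma+Q(x)h_0$ with $\gamma\in\Lambda_x$ nearest to $h$. Let $y\in\Gamma$ be the point matched with $\gamma$, and put $h'=y+Q(x)h_0$. Then $|h-h'|\lesssim t^C\bar e(x)$. Since $v\ge0$ and $\sigma$ charges $h_0$, we have $v(h')\lesssim t^CH(x)$.

Within distance $1$ of $h'$, the $C^2$ norm of $v$ is $O(t^C)$, by \eqref{eq:w} and the bound on $n$. For a nonnegative function this implies $v(h')^2+|\nabla v(h')|^2\lesssim t^Cv(h')$. Hence $v(h)^2+|\nabla v(h)|^2\lesssim t^C(H(x)+\bar e(x)^2)$. Summing over the $O(t^{2d})$ holes completes the proof.
\end{proof}

We have $Z=\av{w^2\cdot(\psi_L*\one_\cG)}$, and the integrand is $O(t^C)$ everywhere by \eqref{eq:w}. Using this bound on $\cB$ and Lemma \ref{lem:Z} on $\cG$, we find
$$Z\lesssim t^C\big(\av{H\one_\cG}+\cD+\av{\one_\cB}\big)+t^{-1}Z .$$
For large $t$, this and \eqref{eq:key} force $\cD=0$. So $\Gamma$ is a copy of $\Lambda$, and the Main Result is proved for periodic configurations.

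Finally, let $\Gamma$ be any configuration of density $1$, and let $\ell$ be a large integer. By averaging, some cube of side $\ell$ in $B(0,\ell^2)$ contains at most $(1+o(1))\ell^d$ points. The points outside the cube contribute $o(1)$ to $p_\Gamma$ at distance more than $\sqrt\ell$ from its complement. Keep the points in the cube, add the points of $\frac12\Z^d$ in its boundary layer of width $2\sqrt\ell$, and periodize. After adding further points if necessary, we obtain a periodic configuration of density $1+o(1)$ and polarization at least $\min(1,\cP_\alpha(\Gamma))-o(1)$. Rescaling it to density $1$ changes $\alpha$ by $o(1)$. As $\cP_\alpha(\Lambda)<1$ is continuous in $\alpha$, the periodic case gives $\cP_\alpha(\Gamma)\le\cP_\alpha(\Lambda)$. \qed

\section{Large \texorpdfstring{$\alpha$}{alpha} and the Leech lattice}\label{sec:last}
\begin{proof}[Proof of Proposition \ref{pro:large}]
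For a lattice with covering radius $\varrho$, we have $\alpha^{-1}\log\cP_\alpha\to-\pi\varrho^2$ as $\alpha\to\infty$. The covering density of $\mathsf A_8^*$ is $3.66\ldots$, while that of $\Ei$ is $4.05\ldots$ \cite[Chap.~2]{CS}. At density $1$ the lattice $\mathsf A_8^*$ therefore has the larger polarization for large $\alpha$.
\end{proof}

For the Leech lattice we do not know where the minimum lies, so the lemmas of \S\ref{sec:holes} are not available. An approximate version of $\sigma$ still gives the asymptotics.

\begin{proof}[Proof of Proposition \ref{pro:leech}]
The expansion of $\cP_\alpha(\Lambda)$ follows from the Fourier series of $p_\Lambda$. Take a point at which the value $-\kappa_{24}$ is attained. Let $\nu$ be the uniform measure of mean $1$ on its orbit under $\Aut\Lambda$ and lattice translations. By transitivity, $\widehat\nu=-\kappa_{24}/\#\cR$ on $\cR$. Let $k$ be a smooth, compactly supported radial probability density with $\widehat k<0$ on $|\xi|=R$; a thin spherical shell of suitable radius will do.

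For fixed $\epsilon\in(0,1)$, the measure $\sigma=(1-\epsilon)\,\varphi\cdot\nu+\epsilon k$ has properties (i) and (ii) of Lemma \ref{lem:sigma}, and $\kappa\ge(1-\epsilon)\kappa_{24}-o(1)$. By \eqref{eq:w} we have $Z\lesssim t^C$, so \eqref{eq:key} gives $\kappa-\bar v\lesssim e^{-ct}$. Thus, uniformly over periodic $\Gamma$,
$$\cP_\alpha(\Gamma)\le1-\big((1-\epsilon)\kappa_{24}-o(1)\big)q .$$
The periodization of \S\ref{sec:final} extends this to all configurations, and $\epsilon$ is arbitrary.
\end{proof}

\end{document}
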